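\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand\mypart[1]{\par\bigskip\refstepcounter{part}%
  \begin{center}\rule{0.6\textwidth}{0.4pt}\\[4pt]\Large\bfseries Part~\thepart.\enspace #1\end{center}\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LENf}{\mathrm{LEN}_{\mathrm{full}}}
\newcommand{\LENp}{\mathrm{LEN}_{\mathrm{part}}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\cP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\SUBEXP}{\mathrm{SUBEXP}}
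\newcommand{\str}[1]{\texttt{#1}}

\title{Pair-Merge Tokenisation Has Approximation Threshold\\ $n/\log\log n$ on Binary Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byte-Pair Encoding (BPE) builds a tokeniser by merging an adjacent pair of symbols, $k$ times over. How close can an
efficient algorithm come to the fewest tokens that $k$ merges can leave of a string of length $n$? On binary strings the
best known hardness factor is $c\,n/\log n$, for one small constant $c$, while polynomial time achieves
$O(n/\log\log n)$. We close this gap, whether or not merges may skip occurrences. Unless NP has subexponential-time
algorithms, the best polynomial-time ratio is $\Theta(n/\log\log n)$, so BPE is optimal up to a constant factor. This
proves a conjecture of Baliga, Xie and Byju from a weaker hypothesis than they proposed, and we show that our hypothesis
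is also necessary. From $\cP\ne\NP$ alone we exclude the ratio $A\,n/\log n$ for every constant $A$. The key step is a
count of parse-tree labels that charges a missing vertex cover to every copy of a repeated gadget. Under the
exponential-time hypothesis it also gives the tight ratio $\Theta(n/\log_\sigma k)$ over $\sigma\le k$ letters, for
budgets $k\ge(\log n)^{1+\varepsilon}$ with $k\log_\sigma k$ at most a small constant times $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A tokeniser determines how many symbols a language model has to process. The standard way to build one is Byte-Pair
Encoding (BPE) \cite{gage,sennrich}, which $k$ times picks two adjacent symbols and fuses them into a new one. The pair
may be replaced everywhere, which is a \emph{full merge} and is what BPE does, or only at selected places, which is a
\emph{partial merge}. In both models the number of surviving tokens is the \emph{compressed length}. Kozma and
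Voderholzer \cite{kv} asked how well its minimum can be approximated in polynomial time. On a string of length $n$ every
algorithm is within a factor $n$, so the question is how much of this factor can be removed.

Baliga, Xie and Byju \cite{bxb} proved that, for some constant $c>0$, the factor $c\,n/\log n$ is NP-hard to achieve on
binary strings. Kastreva, Whittington, Komm and Pimentel \cite{notapx} concurrently obtained the same order for full
merges. The best known algorithms achieve $O(n/\log\log n)$ \cite{bxb,greedtok}. Baliga et al.\ conjectured that this
order is optimal under Gap-ETH \cite[Section~6]{bxb}. They also asked whether hardness survives when the budget is small
or the optimum is large \cite[Section~8]{bxb}. We prove the conjecture, identify the exact hypothesis that it needs, and
answer both questions affirmatively.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
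\textbf{Main results.} Each statement holds for full merges and for partial merges.
\begin{enumerate}
\item \emph{Binary strings: tight hardness} (Theorem~\ref{thm:main}). Unless $\NP\subseteq\SUBEXP$, there is a constant
  $c_\star>0$ such that the ratio $c_\star n/\log\log n$ is out of reach in polynomial time. Unless $\cP=\NP$, so is
  $A\,n/\log n$ for \emph{every} constant $A$.
\item \emph{Other budgets and alphabets} (Theorem~\ref{thm:budget}). Over $\sigma\le k$ letters, with $k\log_\sigma k$ at
  most a small constant times $n$, the best ratio is $\Theta(n/\log_\sigma k)$. This holds for $k\ge n^\varepsilon$ if
  $\cP\ne\NP$, and for $k\ge(\log n)^{1+\varepsilon}$ under ETH.
\item \emph{The hypotheses are necessary} (Theorems~\ref{thm:main} and~\ref{thm:converse}). On binary strings:
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
polynomial time achieves the ratio & if and only if\\
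\midrule
$O(n/\log n)$ & $\cP=\NP$\\
$O(n/(\log n)^\delta)$ for some $\delta>0$ & $\NP\subseteq\QP$\\
$c\,n/\log\log n$ for every $c>0$ & $\NP\subseteq\SUBEXP$\\
\bottomrule
\end{tabular}
\end{center}
\end{enumerate}
\emph{Further results:} tight bounds when the optimum is at least $n^\nu$ (Theorem~\ref{thm:large}), and for datasets of
distinct strings of logarithmic length (Theorem~\ref{thm:short}).
\end{minipage}}
\end{center}

\paragraph{Terms from complexity theory.} A problem is in $\QP$ if inputs of size $x$ can be decided in time
$2^{O(\log^\beta x)}$ for some $\beta$. It is in $\SUBEXP$ if they can be decided in time $2^{O(x^\delta)}$ for every
$\delta>0$. The exponential-time hypothesis (ETH) says that 3-SAT needs time exponential in the number of variables. By
the sparsification lemma it excludes time $2^{o(m)}$ for formulas with $m$ clauses \cite{ipz}. Gap-ETH makes the same
claim for approximate satisfiability. The hypotheses are ordered as follows:
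\[
\text{Gap-ETH}\ \Rightarrow\ \text{ETH}\ \Rightarrow\ \NP\not\subseteq\SUBEXP\ \Rightarrow\ \NP\not\subseteq\QP\
\Rightarrow\ \cP\ne\NP .
\]

\paragraph{Key idea: every copy pays.} The proof in \cite{bxb} bounds the number of remaining tokens by the amount by
which the smallest grammar exceeds the budget. Binary strings have grammars of size $O(n/\log n)$, so that method stops
at $n/\log n$. To go further, Baliga et al.\ proposed to use a high power $w^M$ of a short hard word $w$. If the budget
suffices to make $w$ one token, then $O(\log M)$ more merges finish the whole string. They left open the other
direction: that an insufficient budget leaves many tokens in \emph{each} copy of $w$.

We prove this for a gadget made of three-letter words. Between any two consecutive letters, one node of the parse tree
splits, and that node is labelled by a merge unless a token ends there. Within a single copy, the labels must be
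numerous enough to describe a vertex cover. So if the budget falls short by $\Omega(k)$, every copy contains $\Omega(k)$
token boundaries. Each letter of the gadget has only $O(1)$ different neighbours. This lets us reduce the alphabet to
$O(\sqrt k)$ letters and then write it in binary at a cost of $o(k)$ merges. A copy has $O(k\log k)$ bits, so
$\Omega(n/\log k)$ tokens remain. A polylogarithmic $k$ gives $\Omega(n/\log\log n)$.

\paragraph{Key idea of the converse.} With a large budget, BPE leaves few tokens. With a small budget, an instance is
troublesome only if its optimum is also small. Such a string has a small grammar, and we show that a solution can be
verified on the grammar without expanding it. The instance then becomes a tiny SAT problem, which a moderately fast SAT
algorithm solves in time polynomial in $n$.

\paragraph{What is new.} Our contributions are the per-copy bound (Proposition~\ref{prop:copy}), the reduction built on
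it, the resulting hardness theorems, and their converse. The idea of taking powers is from \cite{bxb}, and the binary
code is Nowicki's \cite{nowicki}. The bound on BPE that our hardness matches is from \cite{greedtok}.
Section~\ref{sec:related} gives the remaining credits.

\paragraph{Roadmap.} Section~\ref{sec:prelim} sets up the model and the tools. Part~I treats a large alphabet
(Section~\ref{sec:warmup}), then the binary alphabet (Section~\ref{sec:binary}), then the other regimes
(Section~\ref{sec:regimes}). Part~II has the matching algorithms and the converse, and Part~III is the discussion. The
appendices hold two variants of the reduction and a proof of the BPE bound.

\section{Definitions and tools}\label{sec:prelim}

\subsection{Merges}

We use the model of \cite{kv} and the notation of \cite{bxb}. A \emph{merge} $(x,y)\to X$ creates a fresh symbol $X$
and substitutes it for disjoint occurrences of $xy$ in the current sequence. A partial merge may choose these
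occurrences freely. A full merge scans from left to right and takes every occurrence that it meets. Symbols of the
current sequence are \emph{tokens}, and each token \emph{spells} a factor of the input. We write $\LENf(s,k)$ and
$\LENp(s,k)$ for the fewest tokens that at most $k$ full, respectively partial, merges can leave of $s$. With $n=|s|$,
\[
1\le\LENp(s,k)\le\LENf(s,k)\le n .
\]
Merges that replace nothing can be dropped, so we may assume $k\le n$. On a \emph{dataset}, a list of nonempty strings of
total length $n$, each merge acts on all the strings and their token counts are added.

An algorithm has \emph{ratio} $\rho(n)$ if, for all sufficiently large $n$, the merges it outputs leave at most $\rho(n)$
times the optimum. Algorithms are deterministic, and $\log$ has base $2$ unless another base is shown.

Two simple properties of full merges will be used repeatedly.

\begin{lemma}[runs]\label{lem:run}
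Suppose that all occurrences of a token $Z$ form one run $Z^M$. Then at most $2\log M$ full merges turn the run into one
token and change nothing else.
\end{lemma}

\begin{proof}
Merge $(Z,Z)\to Z_1$, then $(Z_1,Z_1)\to Z_2$, and so on, $\lfloor\log M\rfloor$ times in all. This leaves one token for
each $1$-bit of $M$. Join these from the left with at most $\lfloor\log M\rfloor$ further merges.
\end{proof}

\begin{lemma}[locality]\label{lem:local}
Fix a sequence of full merges and let $T(x)$ be its result on a string $x$. If $T(xy)$ has a token boundary between $x$
and $y$, then $T(xy)=T(x)T(y)$. Hence any block of consecutive output tokens that spells a string $x$ equals $T(x)$.
\end{lemma}

\begin{proof}
No merge replaces the pair that straddles the boundary. So each scan treats the left part as it would on its own, and
then starts afresh at the first token of the right part. Induction over the merges gives the first claim. Applying it
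at both ends of a block gives the second.
\end{proof}

In particular, different tokens that are present at the same time spell different strings. So $\LENf$ is also the
optimum of \emph{bottom-up tokenisation} \cite{bounded}, in which a token is identified with its spelling.

\subsection{Parse trees and anchors}

Suppose that $k$ partial merges leave $\ell$ tokens of $s$. Take the positions of $s$ as leaves. For every occurrence
replaced by a merge $(x,y)\to X$, create a node labelled $X$ above the two replaced tokens. This gives $\ell$ binary
trees. Combine them from left to right with $\ell-1$ \emph{joining nodes}, each with a label of its own. We call the
result the \emph{parse tree}.

Every internal node covers an interval of $s$ and \emph{splits} at the boundary between its two children. Nodes with
the same label cover equal factors and split at the same offset. Read as rules, the labels form a grammar for $s$. So if
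$g(s)$ is the least number of rules $X\to YZ$ in an acyclic grammar that derives exactly $s$, then
\begin{equation}\label{eq:g}
g(s)\le k+\ell-1 .
\end{equation}

The next definition lets one argument handle a string and its binary encoding together.

\begin{definition}\label{def:display}
A string $s$ \emph{displays} a string $z$ if there are positions $p_1<\dots<p_{|z|}$ of $s$, called \emph{anchors}, with
the following property. Whenever $s[p_i+\delta\,..\,p_{i+1}+\delta]=s[p_i\,..\,p_{i+1}]$ for an integer $\delta$, there is
an index $j$ with
\[
p_j=p_i+\delta,\qquad p_{j+1}=p_{i+1}+\delta,\qquad z[j..j+1]=z[i..i+1].
\]
\end{definition}

Every string displays itself, with $p_i=i$. \emph{Seam $i$} of $z$ is the boundary between $z[i]$ and $z[i+1]$, and its
\emph{pair} is $z[i..i+1]$. Given a parse tree of $s$, let $\nu_i$ be the lowest common ancestor of the leaves $p_i$ and
$p_{i+1}$. The \emph{label} of seam $i$ is the label of $\nu_i$.

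\begin{lemma}[labels determine letters]\label{lem:label}
Let $s$ display $z$, and fix a parse tree of $s$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item The nodes $\nu_i$ are pairwise distinct.
\item If seams $i$ and $j$ have the same label, then they have the same pair.
\item Let seams $i$ and $j$ have the same label. If $\nu_i$ covers $p_{i+2}$, then $z[j..j+2]=z[i..i+2]$. If $\nu_i$
  covers $p_{i-1}$, then $z[j-1..j+1]=z[i-1..i+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The node $\nu_i$ splits between $p_i$ and $p_{i+1}$, and a node splits at only one place.

(b) Let $\delta$ be the shift that takes the interval of $\nu_i$ to the interval of $\nu_j$. It preserves letters and
maps the split of $\nu_i$ to the split of $\nu_j$. Since $\nu_i$ covers $[p_i,p_{i+1}]$, Definition~\ref{def:display}
shows that $p_i+\delta$ and $p_{i+1}+\delta$ are consecutive anchors, with the pair $z[i..i+1]$. The split of $\nu_j$
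lies between them, so they are $p_j$ and $p_{j+1}$.

(c) Apply Definition~\ref{def:display} with the same $\delta$ to $[p_{i+1},p_{i+2}]$, respectively to $[p_{i-1},p_i]$,
and use $p_{i+1}+\delta=p_{j+1}$, respectively $p_i+\delta=p_j$.
\end{proof}

\subsection{Vertex cover}

Let $\vc(H)$ be the least number of vertices that meet every edge of the graph $H$. We need the gap version of this
problem, with a reduction of nearly linear size.

\begin{fact}[{\cite{bs,dinur,py}}]\label{fact:vc}
There are integers $D\ge2$ and $\alpha\ge1$, a rational $\varepsilon_0\in(0,1]$, and a polynomial-time map from 3-CNF
formulas with $m\ge2$ clauses to pairs $(H,\kappa)$ with the following properties. The graph $H=(V,E)$ is simple and has
maximum degree at most $D$, with $1\le|E|=O(m\log^\alpha m)$ and $0\le\kappa\le|E|$. If the formula is satisfiable, then
$\vc(H)\le\kappa$. Otherwise $\vc(H)\ge\kappa+\varepsilon_0|E|$.
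\end{fact}

This is a standard chain of three reductions. The quasi-linear PCP theorem \cite{bs,dinur} produces a formula with
$O(m\log^\alpha m)$ clauses and a constant gap in the fraction of satisfiable clauses. Papadimitriou and Yannakakis
\cite{py} bound the number of occurrences of each variable, changing size and gap by constant factors. Finally, take one
vertex per literal occurrence, and join occurrences that share a clause or are complementary. This graph has bounded
degree, and its cover number is $|V|$ minus the maximum number of simultaneously satisfiable clauses.

\subsection{Notation}

Table~\ref{tab:notation} collects the symbols of Part~I.

\begin{table}[!htb]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
symbol & meaning\\
\midrule
$n$, $k$, $\sigma$, $m$ & input length; budget; alphabet size; number of clauses\\
$D$, $\alpha$, $\varepsilon_0$ & constants of Fact~\ref{fact:vc}\\
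$p_i$, $\nu_i$ & anchor of letter $i$; parse-tree node of seam $i$\\
\midrule
$w_H$, $N$, $M$ & gadget string; its number of words, $3|E|$; number of copies\\
$R(H)$ & price of one copy, $10|E|-1+\vc(H)$\\
\midrule
$\varphi$, $q$ & colouring of the letters; number of colours\\
$d$, $L$, $\chi_i$, $h$ & digits per colour; codeword length $4d+3$; codeword; coding morphism\\
$c_0$, $C_0$, $\gamma$ & constants of Theorem~\ref{thm:gap} and its proof\\
\bottomrule
\end{tabular}
\caption{Symbols used in the hardness proofs.}\label{tab:notation}
\end{table}

\mypart{Hardness}
\section{Warm-up: powers of a gadget over a large alphabet}\label{sec:warmup}

We attach to each graph $H$ a string $w_H$ and a price $R(H)$. A budget slightly above the price reduces $w_H^M$ to one
token. Every merge by which the budget falls below the price costs at least $M$ tokens.

\subsection{The gadget}

Let $H=(V,E)$ be a simple graph with at least one edge, and orient its edges arbitrarily. Introduce letters $a_v,b_v$ for
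each vertex $v$ and a letter $\#_e$ for each edge $e$. The edge $e=(u,v)$ contributes three \emph{words}, the factors of
length three of $a_ub_u\#_ea_vb_v$:
\[
a_u\,b_u\,\#_e,\qquad b_u\,\#_e\,a_v,\qquad \#_e\,a_v\,b_v .
\]
Altogether there are $N=3|E|$ distinct words $w_1,\dots,w_N$. With distinct new letters $\$_1,\dots,\$_N$, the
\emph{separators}, put
\[
w_H=w_1\$_1\,w_2\$_2\cdots w_N\$_N,\qquad R(H)=10|E|-1+\vc(H).
\]
Thus $|w_H|=12|E|$. In $w_H^M$, the only factors of length three that avoid the separators are the listed words.

\subsection{Every copy pays for a vertex cover}

\paragraph{Intuition.} To build a word $xyz$ one must first build $xy$ or $yz$. The three words of an edge always need
one pair containing $\#_e$. They need a second such pair unless $a_vb_v$ is available for an endpoint $v$. So the pairs
$a_vb_v$ play the role of cover vertices.

Say that a set of pairs \emph{hits} the word $xyz$ if it contains $xy$ or $yz$.

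\begin{lemma}[hitting the words]\label{lem:hit}
The smallest set of pairs that hits all the words has size $|E|+\vc(H)$.
\end{lemma}

\begin{proof}
($\le$) Let $S$ be a vertex cover. Take $a_vb_v$ for each $v\in S$. For each edge $e=(u,v)$, take $\#_ea_v$ if $u\in S$,
and $b_u\#_e$ otherwise. This pair hits two words of $e$, and the pair of an endpoint in $S$ hits the third.

($\ge$) Let $P$ hit all the words, let $S=\{v:a_vb_v\in P\}$, and let $f$ be the number of edges with no endpoint in $S$.
For every edge $e$, the middle word forces a pair containing $\#_e$ into $P$. If $e=(u,v)$ has no endpoint in $S$, its
first and last words force both $b_u\#_e$ and $\#_ea_v$. So $|P|\ge|S|+|E|+f$. Adding one endpoint of each of the $f$
edges turns $S$ into a cover, so $|S|+f\ge\vc(H)$.
\end{proof}

\begin{proposition}[per-copy bound]\label{prop:copy}
Suppose that $s$ displays a string $z$ that begins with $w_H^M$. Then, for every $k$,
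\[
\LENp(s,k)\ \ge\ 1+M\,(R(H)-k).
\]
\end{proposition}

\begin{proof}
Take $k$ partial merges that leave $\ell$ tokens, and their parse tree. Fix one of the $M$ copies of $w_H$ and consider
only its $4N-1$ internal seams. Call such a seam \emph{private} if no other seam of this copy has the same label. We count
labels in three groups.

\emph{Seams next to a separator.} There are $2N-1$ of these. The pair of each occurs only once in the copy, so they are
private by Lemma~\ref{lem:label}(b).

\emph{Upper seams.} A word contains two seams, say $i$ and $i+1$. The nodes $\nu_i$ and $\nu_{i+1}$ are distinct ancestors
of the leaf $p_{i+1}$, so one lies above the other. Call its seam the \emph{upper} seam of the word, and the other the
\emph{lower} seam. The node of the upper seam covers all three anchors of the word.

Suppose that a seam $j$ of the copy has the same label as this upper seam. By Lemma~\ref{lem:label}(c), the word occurs
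in $z$ around seam $j$, with $j$ in the same position as the upper seam. This occurrence overlaps the copy and contains
no separator, so it is one of the listed words of the copy. The words are distinct, so $j$ is the upper seam itself.
Hence all $N$ upper seams are private.

\emph{Lower seams.} Their pairs hit all the words. By Lemma~\ref{lem:hit} they have at least $|E|+\vc(H)$ different
pairs, and so at least as many different labels. None of these labels belongs to a seam of the first two groups.

The copy therefore shows at least $(2N-1)+N+|E|+\vc(H)=R(H)$ different labels. At most $k$ of them are merges, so at
least $R(H)-k$ seams of the copy have a joining node. By Lemma~\ref{lem:label}(a), different seams have different nodes,
also when they lie in different copies. There are only $\ell-1$ joining nodes, so $\ell-1\ge M(R(H)-k)$.
\end{proof}

\subsection{Full merges meet the price}

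\paragraph{Intuition.} A full merge may act in words for which it was not intended. Here that does no harm: whichever
pair of a three-letter word is merged first, exactly two tokens remain.

\begin{lemma}[schedule]\label{lem:sched}
If $k\ge R(H)+2\log M$, then $\LENf(w_H^M,k)=1$.
\end{lemma}

\begin{proof}
Let $P$ be a smallest set of pairs that hits all the words. Use the following full merges.
\begin{enumerate}
\item Merge the pairs of $P$, in any order. They contain no separator, so they act inside words. Each word is changed
  exactly once, since it then has no two adjacent original letters left. Every word now has two tokens, and all copies
  look alike.
\item For each word, merge its two tokens. They spell the word, so the merge acts only on that word, once in each copy.
\item Each copy now consists of $2N$ different tokens. Join them from the left with $2N-1$ merges. The left token of
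  each merged pair occurs only at the start of a copy, so each merge acts once per copy.
\end{enumerate}
This takes $(|E|+\vc(H))+N+(2N-1)=R(H)$ merges and leaves a run of $M$ equal tokens. Lemma~\ref{lem:run} finishes the
string.
\end{proof}

\begin{example}[one edge]\label{ex:k2}
For the single edge $(1,2)$ the price is $10$. The cover $\{1\}$ gives $P=\{a_1b_1,\#a_2\}$, and each copy evolves as
follows.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
step & merges & one copy\\
\midrule
start & & $a_1\,b_1\,\#\ \$_1\quad b_1\,\#\,a_2\ \$_2\quad \#\,a_2\,b_2\ \$_3$\\
1: $(a_1,b_1)\to X$, $(\#,a_2)\to Y$ & $2$ & $X\,\#\ \$_1\quad b_1\,Y\ \$_2\quad Y\,b_2\ \$_3$\\
2: words & $3$ & $W_1\ \$_1\quad W_2\ \$_2\quad W_3\ \$_3$\\
3: join & $5$ & $Z$\\
\bottomrule
\end{tabular}
\end{center}
For $M=1024$, ten doublings follow, so $20$ merges leave one token. By Proposition~\ref{prop:copy}, any $9$ merges leave
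at least $1025$ tokens. Since $g(w_H^M)\le20$, the grammar bound \eqref{eq:g} could certify at most $12$.
\end{example}

\section{The binary alphabet}\label{sec:binary}

\begin{theorem}[main theorem]\label{thm:main}
The following hold for each of $\LENf$ and $\LENp$ on binary strings of length $n$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\cP\ne\NP$, then no polynomial-time algorithm has ratio $O(n/\log n)$.
\item If $\NP\not\subseteq\QP$, then no polynomial-time algorithm has ratio $O(n/(\log n)^\delta)$, for any $\delta>0$.
\item If $\NP\not\subseteq\SUBEXP$, in particular under ETH, then there is a constant $c_\star>0$ such that no
  polynomial-time algorithm has ratio $c_\star n/\log\log n$.
\end{enumerate}
\end{theorem}

All three parts come from one reduction, in which the length, the budget and the alphabet size are separate parameters.

\begin{theorem}[gap reduction]\label{thm:gap}
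There are constants $c_0>0$ and $C_0\ge1$ and an algorithm with the following behaviour. It receives a 3-CNF formula
$\psi$ with $m\ge2$ clauses and integers $n,k,\sigma$ such that
\begin{equation}\label{eq:range}
2\le\sigma\le k,\qquad k\ge C_0\,(m\log^\alpha m+\log n),\qquad n\ge C_0\,k\log_\sigma k .
\end{equation}
In time polynomial in $n$ it outputs a string $s$ of length $n$ over $\{0,\dots,\sigma-1\}$ such that
\begin{itemize}
\item if $\psi$ is satisfiable, then $\LENf(s,k)=1$;
\item if $\psi$ is unsatisfiable, then $\LENp(s,k')>c_0\,n/\log_\sigma k$ for every $k'\le(1+c_0)k$.
\end{itemize}
\end{theorem}

\subsection{Overview}

We choose a graph $H$ whose price is slightly below $k$ in the yes case and above $k$ by a constant fraction in the no
case. The string $w_H^M$ then has $\Theta(k)$ different letters, and building a codeword for each of them would cost more
than the gap. So we proceed in three steps.
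\begin{enumerate}
\item \textbf{Colour.} Replace the letters by $O(\sqrt k)$ colours, keeping different adjacent pairs different.
\item \textbf{Encode.} Write each colour as a codeword of length $O(\log_\sigma k)$. The result displays $w_H^M$, so
  Proposition~\ref{prop:copy} applies to it.
\item \textbf{Merge.} In the yes case, rebuild the colours with $O(\sqrt k\log k)$ full merges and then follow
  Lemma~\ref{lem:sched}.
\end{enumerate}

\subsection{The construction}\label{sec:construction}

Let $\Delta\ge1$. Call a string \emph{$\Delta$-sparse} if adjacent letters are always different and each letter is
adjacent to at most $\Delta$ different letters. If $H$ has maximum degree at most $D$, where $D\ge2$, then every letter
occurs at most $2D$ times in $w_H$. So $w_H^M$ is $4D$-sparse for every $M$.

\paragraph{Colours.} The next lemma is the greedy bound on the harmonious chromatic number, due to Lee and Mitchem
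\cite{lm}. We include a proof, with a slightly worse constant.

\begin{lemma}[colouring]\label{lem:colour}
Let $z$ be $\Delta$-sparse with $Q$ different letters, and let $q=3\Delta^2\lceil\sqrt Q\rceil$. In polynomial time one
can find a map $\varphi$ from the letters to $\{0,\dots,q-1\}$ under which different adjacent pairs of $z$ have different
images.
\end{lemma}

\begin{proof}
Form the graph on the letters in which two letters are joined if they are adjacent somewhere in $z$. Put
$B=\lceil\sqrt Q\rceil$. Colour the letters one at a time. When colouring $x$, avoid
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item the colours of letters within distance two of $x$;
\item every colour that already appears on an edge together with the colour of a neighbour of $x$;
\item every colour that has already been used $B$ times.
\end{enumerate}
Rule (a) excludes at most $\Delta^2$ colours and rule (c) fewer than $B$. By (c), a colour class meets at most $B\Delta$
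edges, so (b) excludes at most $\Delta^2B$ colours. The total is less than $q$, so a colour is available.

By (a), the ends of an edge get different colours. By (b), the newly coloured edges at $x$ get colour pairs not used
before. They also differ from one another, because the neighbours of $x$ have different colours by (a). So an ordered
pair of colours comes from at most one ordered pair of adjacent letters.
\end{proof}

\paragraph{Codewords.} We use Nowicki's code \cite{nowicki}, as presented in \cite[Section~4.2]{bxb}, with digits in base
$\sigma$. Choose $d\ge1$ with $\sigma^d\ge q$. For a colour $i$ with digits $i_1,\dots,i_d$, let
\[
\eta(i)=\str1\,i_1\,\str1\,i_2\cdots\str1\,i_d,\qquad \chi_i=\str{00}\;\eta(i)\;\eta(i)\;\str1 .
\]
Codewords have length $L=4d+3$. The anchor of a codeword is the first position of its second copy of $\eta(i)$. Let $h$
be the morphism with $h(x)=\chi_{\varphi(x)}$. Our strings have the form $h(z)\str1^r$, where the \emph{tail} $\str1^r$
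serves only to reach a prescribed length. In the next two subsections $z$ is any sparse string and $r\ge0$ is arbitrary.

\subsection{Lower bound: the code displays the source}

\begin{lemma}[synchronisation]\label{lem:sync}
In $h(z)\str1^r$, the occurrences of $\str{00}$ are exactly the beginnings of the codewords. The string $h(z)\str1^r$
displays $z$.
\end{lemma}

\begin{proof}
Each digit has a $\str1$ on both sides. The initial $\str{00}$ of a codeword is followed by a $\str1$, and is preceded by
a $\str1$ unless it starts the string. This proves the first claim.

Let $p_i$ be the anchor of the $i$-th codeword. The factor from $p_i$ to $p_{i+1}$, both included, is
\[
\eta(\varphi(z[i]))\ \str1\ \str{00}\ \eta(\varphi(z[i+1]))\ \str1 .
\]
In any occurrence of this factor, the $\str{00}$ begins a codeword. It is not the first codeword, so let it be number
$j+1$. Counting positions from the $\str{00}$, the occurrence runs from $p_j$ to $p_{j+1}$, and its digits give
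$\varphi(z[j])=\varphi(z[i])$ and $\varphi(z[j+1])=\varphi(z[i+1])$. By Lemma~\ref{lem:colour}, $z[j..j+1]=z[i..i+1]$.
\end{proof}

\subsection{Upper bound: full merges pass through the code}

\paragraph{Intuition.} Stage~A grows each codeword from its initial $\str{00}$, one letter at a time. Afterwards we see
only colours, and different letters may share a colour. But a merge looks at pairs, and the colours still tell pairs
apart. So Stage~B can imitate any schedule for $z$.

\begin{lemma}[Stage A: codewords]\label{lem:stageA}
At most $qL$ full merges turn every codeword of $h(z)\str1^r$ into one token and leave the tail unchanged. Two codewords
get the same token exactly when they have the same colour.
\end{lemma}

\begin{proof}
Merge $(\str0,\str0)\to X_{\str{00}}$. By Lemma~\ref{lem:sync} this acts exactly at the beginnings of the codewords.
Then, in rounds $j=3,\dots,L$, merge $(X_\pi,x)\to X_{\pi x}$ for each distinct length-$j$ prefix $\pi x$ of a codeword
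that occurs.

Before round $j$, every codeword consists of the token for its first $j-1$ letters, followed by its other letters. So a
token $X_\pi$ with $|\pi|=j-1$ is always followed by letter $j$ of its own codeword. Hence round $j$ lengthens the first
token of every codeword by one letter and does nothing else. The number of merges is at most $1+q(L-2)\le qL$.
\end{proof}

We identify the codeword tokens with the colours, so Stage~A leaves $\varphi(z)$ followed by the tail.

\begin{lemma}[Stage B: imitation]\label{lem:stageB}
For every sequence of full merges on $z$ there is a sequence of at most as many full merges on $\varphi(z)$ that acts at
the same positions.
\end{lemma}

\begin{proof}
Drop the merges that replace nothing, and extend $\varphi$ to merged tokens as the identity. Assume inductively that the
two current sequences are $u$ and $\varphi(u)$. We claim that two adjacent pairs $xy$ and $x'y'$ of $u$ with the same
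image are equal.

Let $\bar x,\bar x'$ be the last letters spelled by $x,x'$, and let $\bar y,\bar y'$ be the first letters spelled by
$y,y'$. Either $x$ and $x'$ are the same merged token, or they are letters of the same colour. In both cases
$\varphi(\bar x)=\varphi(\bar x')$. Likewise $\varphi(\bar y)=\varphi(\bar y')$. Both $\bar x\bar y$ and $\bar x'\bar y'$
are adjacent pairs of $z$, so they are equal by Lemma~\ref{lem:colour}. Hence $x=x'$ and $y=y'$ also when these tokens are
letters.

So if the next merge on $u$ is $(x,y)$, then $xy$ occurs in $u$ exactly where $\varphi(x)\varphi(y)$ occurs in
$\varphi(u)$. The two left-to-right scans therefore replace the same positions.
\end{proof}

\begin{proposition}[cost of the code]\label{prop:upper}
Let $s=h(z)\str1^r$ have length $n$. If $k\ge k_1+qL+2\log n+1$, then $\LENf(s,k)\le\LENf(z,k_1)$.
\end{proposition}

\begin{proof}
Apply Stage~A, and then Stage~B for an optimal sequence of $k_1$ full merges on $z$. Stage~B never involves the letter
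$\str1$, which now occurs only in the tail. If $r>0$, turn the tail into one token by Lemma~\ref{lem:run}, and merge that
token with its left neighbour.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\gamma=\varepsilon_0/66$ and $c_0=\gamma/22$. The constant $C_0$ is chosen large in terms of the constants of
Fact~\ref{fact:vc}. Note that \eqref{eq:range} implies $k\ge C_0$.

\emph{The graph.} Fact~\ref{fact:vc} maps $\psi$ to a pair $(H_0,\kappa)$, where $H_0$ has $e_0$ edges. Let
$R_0=10e_0+\kappa$, so that $10e_0\le R_0\le11e_0$. By \eqref{eq:range}, $R_0\le\gamma k$. Let $H$ be the disjoint union
of $t=\lfloor(1-\gamma)k/R_0\rfloor$ copies of $H_0$. Then
\[
(1-2\gamma)k\le tR_0\le(1-\gamma)k,\qquad R(H)=t\,(10e_0+\vc(H_0))-1 .
\]
Since $|w_H|=12te_0$ and $\gamma\le1/66$, we also have $k\le|w_H|\le2k$. If $\psi$ is unsatisfiable, then
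$10e_0+\vc(H_0)\ge R_0+\varepsilon_0e_0\ge(1+6\gamma)R_0$. Using $12\gamma\le1/2$ and $\gamma k\ge2$, we obtain
\begin{equation}\label{eq:price}
\begin{aligned}
\psi\text{ satisfiable}\ &\Rightarrow\ R(H)\le(1-\gamma)k,\\
\psi\text{ unsatisfiable}\ &\Rightarrow\ R(H)\ge(1+6\gamma)(1-2\gamma)k-1\ge(1+3\gamma)k .
\end{aligned}
\end{equation}

\emph{The string.} Take $d=\lceil\log_\sigma k\rceil$. As $\sigma\le k$, we have $L=4d+3\le11\log_\sigma k$, and so
$L|w_H|\le22k\log_\sigma k\le n$. Put
\[
M=\Bigl\lfloor\frac n{L|w_H|}\Bigr\rfloor\ \ge\ \frac n{44\,k\log_\sigma k},\qquad r=n-ML|w_H| .
\]
The string $z=w_H^M$ is $4D$-sparse and has at most $2k$ different letters. Lemma~\ref{lem:colour} colours it with
$q=O(\sqrt k)$ colours, and $q\le k\le\sigma^d$, as the code requires. Output $s=h(z)\str1^r$. It has length $n$, and the
running time is polynomial in $n$ because $m\le k\le n$.

\emph{Yes case.} By Lemma~\ref{lem:sched} and Proposition~\ref{prop:upper}, $s$ becomes one token after at most
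\[
R(H)+2\log M+qL+2\log n+1\ \le\ (1-\gamma)k+O(\sqrt k\log k)+4\log n+1
\]
full merges. This is at most $k$, because $k\ge C_0$ and $k\ge C_0\log n$.

\emph{No case.} By Lemma~\ref{lem:sync}, $s$ displays $w_H^M$. For $k'\le(1+\gamma)k$, Proposition~\ref{prop:copy} and
\eqref{eq:price} give
\[
\LENp(s,k')\ >\ 2\gamma kM\ \ge\ \frac{\gamma\,n}{22\log_\sigma k}\ =\ \frac{c_0\,n}{\log_\sigma k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a polynomial-time algorithm has ratio $\rho(n)$ for one of the two problems. Let $\psi$ have $m$ clauses. We
may assume that $m$ is large. Take $\sigma=2$ and $k=m^2$, and suppose that $n$ satisfies
\begin{equation}\label{eq:choose}
m^3\le n\le2^m,\qquad \rho(n)\le\frac{c_0\,n}{2\log m}.
\end{equation}
The first condition implies \eqref{eq:range}. Run the algorithm on the string of Theorem~\ref{thm:gap}. If $\psi$ is
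satisfiable, both optima are $1$, so the algorithm leaves at most $c_0n/\log k$ tokens. If not, every solution leaves
more. Hence we decide $\psi$ in time $n^{O(1)}$, and it remains to choose $n$.

(i) and (ii). Let $\rho(n)\le A\,n/(\log n)^{1/\beta}$ for a constant $A$ and an integer $\beta\ge1$. Fix an integer
$B\ge\max(3,2A/c_0)$ and define $n$ by $\log n=\lceil B\log m\rceil^\beta$. Then $\rho(n)\le An/(B\log m)$, so
\eqref{eq:choose} holds. Thus 3-SAT is solvable in time $2^{O(\log^\beta m)}$. This gives $\NP\subseteq\QP$, and for
$\beta=1$ it gives $\cP=\NP$.

(iii). Since 3-SAT is NP-complete and $\NP\not\subseteq\SUBEXP$, there is an integer $\beta\ge2$ for which 3-SAT has no
algorithm with running time $2^{O(m^{1/\beta})}$. Under ETH we can take $\beta=2$. Put $c_\star=c_0/(2\beta)$, suppose
that $\rho(n)=c_\star n/\log\log n$, and define $n$ by $\log n=\lceil m^{1/\beta}\rceil$. Then
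$\log\log n\ge(\log m)/\beta$, so \eqref{eq:choose} holds. We decide $\psi$ in time $2^{O(m^{1/\beta})}$, a contradiction.
\end{proof}

\section{Small budgets, large optima and short strings}\label{sec:regimes}

The hard instances of \cite{bxb} have budget $\Theta(n/\log n)$, have optimum $1$ in the yes case, and consist of one long
string. None of these features is needed for hardness. Section~\ref{sec:algo} matches each bound below up to a constant
factor; for Theorem~\ref{thm:large} this refers to part~(iii).

\begin{theorem}[prescribed budget and alphabet]\label{thm:budget}
Let $k=k(n)$ and $\sigma=\sigma(n)$ be computable in time polynomial in $n$, with $2\le\sigma\le k$ and
$C_0k\log_\sigma k\le n$ for large $n$. Let $\varepsilon>0$ and assume one of the following:
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $k\ge n^\varepsilon$ for large $n$, and $\cP\ne\NP$;
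\item $k\ge(\log n)^{1+\varepsilon}$ for large $n$, and ETH holds.
\end{enumerate}
Then no polynomial-time algorithm has ratio $c_0n/\log_\sigma k$ on inputs with these parameters. This holds even if the
algorithm may use $(1+c_0)k$ partial merges and is compared with the optimum for $k$ full merges.
\end{theorem}

\begin{proof}
Let $\psi$ have $m$ clauses. In case (a) take $n=m^{\lceil2/\varepsilon\rceil}$. In case (b) fix a rational $\theta$ with
$1/(1+\varepsilon)<\theta<1$ and take $n=2^{\lceil m^\theta\rceil}$. In both cases $k\ge m^{1+\Omega(1)}$ and
$k/\log n\to\infty$, so \eqref{eq:range} holds for large $m$. By Theorem~\ref{thm:gap}, the algorithm would decide $\psi$
in time $n^{O(1)}$. This is polynomial in $m$ in case (a), and $2^{o(m)}$ in case (b).
\end{proof}

\begin{theorem}[large optima]\label{thm:large}
Fix a rational $\nu\in(0,1)$. Theorem~\ref{thm:main} remains true on inputs with $\LENp(s,k)\ge n^\nu$ if each of its
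three ratios is divided by $n^\nu$.
\end{theorem}

\begin{theorem}[short strings]\label{thm:short}
There is a constant $c_1>0$ such that the following holds for every constant $B\ge1$ and both kinds of merge. Unless
$\cP=\NP$, no polynomial-time algorithm has ratio $c_1B$ on datasets of pairwise distinct binary strings, each of length
at most $B\log n$, with budget $k\ge\sqrt n$.
\end{theorem}

For Theorem~\ref{thm:large} we append a string on which every solution must spend about $n^\nu$ tokens. For
Theorem~\ref{thm:short} we cut one copy of the gadget into short pieces. Appendix~\ref{app:regimes} has both proofs.

\mypart{Algorithms and the limits of hardness proofs}
\section{Matching algorithms and the converse}\label{sec:algo}

\paragraph{Upper bounds.} At each step BPE makes the full merge of a pair with the most occurrences, or, in another
common version, with the most replacements. The next lemma covers both versions and any tie-breaking. It is a form, with
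a weaker constant, of the fixed-alphabet bound of Baliga, Xie and Byju \cite{greedtok}. Appendix~\ref{app:bpe} proves it
in the form we use.

\begin{lemma}[{BPE; see \cite{greedtok}}]\label{lem:bpe}
Let $k,\sigma\ge2$. On $\lambda$ strings of total length $n$ over $\sigma$ letters, BPE with budget $k$ leaves at most
$\lambda+9n/\log_\sigma k$ tokens.
\end{lemma}

This matches Theorem~\ref{thm:budget}. It also gives the ratio $1+18B$ on the datasets of Theorem~\ref{thm:short},
since there $n\le\lambda B\log n$ and the optimum is at least $\lambda$.

\begin{corollary}[the threshold]\label{cor:threshold}
Fix $\sigma\ge2$. Unless $\NP\subseteq\SUBEXP$, the best polynomial-time ratio for $\LENf$, and for $\LENp$, over $\sigma$
letters is $\Theta(n/\log\log n)$, and BPE attains it.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:main}(iii). If $k>\frac12\log n$, BPE leaves $O(n/\log\log n)$ tokens by
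Lemma~\ref{lem:bpe}. Otherwise no token can spell more than $2^k\le\sqrt n$ letters. Then the optimum is at least
$\sqrt n$, and every algorithm has ratio at most $\sqrt n$.
\end{proof}

Very small budgets can be handled by exhaustive search.

\begin{lemma}[tiny budgets]\label{lem:tiny}
For fixed $\sigma$ and $k\le\log n/\log\log n$, both problems can be solved exactly in polynomial time.
\end{lemma}

\begin{proof}
There are at most $(\sigma+k)^{2k}=n^{O(1)}$ lists of $k$ rules. For full merges, simulate each list. For partial
merges, use dynamic programming to find a shortest sequence of letters and symbols of the list that spells $s$. Partial
merges reach this sequence: unfold it into trees, and let each merge replace exactly the nodes that carry its label.
\end{proof}

So under ETH the problem passes from exactly solvable to almost linearly inapproximable at $k=(\log n)^{1\pm o(1)}$.
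Together, Lemmas~\ref{lem:bpe} and~\ref{lem:tiny} also give the ratio $O(n^{1-\nu}/\log\log n)$ on binary inputs with
optimum at least $n^\nu$, which matches Theorem~\ref{thm:large}.

\paragraph{The converse.} No hypothesis in Theorem~\ref{thm:main} can be weakened.

\begin{theorem}[the hypotheses are necessary]\label{thm:converse}
The following hold for each of $\LENf$ and $\LENp$ on binary strings.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\cP=\NP$, then an optimal solution can be found in polynomial time.
\item If $\NP\subseteq\QP$, then for some $\delta>0$ a polynomial-time algorithm has ratio $O(n/(\log n)^\delta)$.
\item If $\NP\subseteq\SUBEXP$, then for every $c>0$ some polynomial-time algorithm has ratio $c\,n/\log\log n$.
\end{enumerate}
\end{theorem}

Part (i) is routine and is listed to complete the picture. For the others we use two classical results on acyclic
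grammars that derive a single string. A grammar for $s$ with $O(g(s)\log n)$ binary rules can be computed in polynomial
time \cite{rytter,charikar}. Whether two such grammars derive the same string can be decided in time polynomial in their
sizes \cite{plandowski}.

\begin{lemma}[small optima give small formulas]\label{lem:sat}
For each kind of merge there are a constant $\beta_0$ and an algorithm with the following behaviour. It receives a
binary string $s$, a budget $k$ and an integer $K\ge\max(k,\log n,2)$. It runs in time polynomial in $n+K$, with
satisfiability queries on 3-CNF formulas of at most $K^{\beta_0}$ clauses. It returns an optimal solution or correctly
reports that the optimum exceeds $K$.
\end{lemma}

\begin{proof}
Compute a grammar $G$ for $s$ with $O(g(s)\log n)$ rules. If the optimum is at most $K$, then $g(s)<2K$ by \eqref{eq:g},
so $G$ has $O(K^2)$ rules. If $G$ exceeds this bound, report that the optimum exceeds $K$. Otherwise we show that a
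solution with at most $K$ tokens can be verified from $G$ in time polynomial in $K$.

\emph{The certificate.} It consists of rules $X_i\to x_iy_i$ for $i=1,\dots,k'$, with $k'\le k$ and
$x_i,y_i\in\{\str0,\str1,X_1,\dots,X_{i-1}\}$, together with a final sequence $u_{k'}$ of length at most $K$. Define
$u_{i-1}$ by replacing every $X_i$ in $u_i$ with $x_iy_i$. These sequences may be long, and the verifier does not write
them down.

\emph{Partial merges.} Each $u_i$ arises from $u_{i-1}$ by a partial merge. So the certificate is valid exactly when
$u_0=s$, which is an equality test between two grammars of size $O(K^2)$.

\emph{Full merges.} We must also check that each $u_i$ is the result of the full merge of $(x_i,y_i)$ on $u_{i-1}$.
\begin{itemize}
\item If $x_i\ne y_i$, occurrences of $x_iy_i$ cannot overlap. So the condition is that $x_iy_i$ does not occur in $u_i$.
\item If $x_i=y_i=x$, the maximal factors of $u_i$ over $\{x,X_i\}$ expand to the maximal runs of $x$ in $u_{i-1}$. The
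  full merge turns a run into copies of $X_i$ followed by at most one $x$. So the condition is that neither $xx$ nor
  $xX_i$ occurs in $u_i$.
\end{itemize}
Both conditions depend only on the set of adjacent pairs of $u_i$. We compute these sets, together with the sets of
symbols that occur, for $i=k',k'-1,\dots,1$. To pass from $u_i$ to $u_{i-1}$, change $X_i$ to $y_i$ wherever it is the left
member of a pair, and to $x_i$ wherever it is the right member. If $X_i$ occurs in $u_i$, also add the pair $x_iy_i$, and
replace $X_i$ by $x_i$ and $y_i$ in the set of symbols. All these sets have size $O(K^2)$.

\emph{The search.} It follows that the question ``is there a valid certificate with at most $k$ rules and at most $\ell$
final tokens whose encoding begins with a given prefix?'' is in NP, with $G$ as input and $k,\ell\le K$ in unary. Its
instances have size $K^{O(1)}$, so the Cook--Levin theorem turns them into formulas with at most $K^{\beta_0}$ clauses.
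Find the least $\ell\le K$ that has a certificate, and recover the certificate bit by bit. Expanding it gives the merges
and their occurrences. If there is no such $\ell$, report that the optimum exceeds $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For (i), apply Lemma~\ref{lem:sat} with $K=\max(n,2)$. For the other parts we choose $K=K(n)$, with $\log n\le K\le n$ for
large $n$, so that formulas with $K^{\beta_0}$ clauses can be decided in time $n^{O(1)}$.

If $k>K$, run BPE, which leaves at most $1+9n/\log K$ tokens. If $k\le K$, run the algorithm of Lemma~\ref{lem:sat}. Either
it finds an optimal solution, or the optimum exceeds $K$ and the empty merge sequence has ratio at most $n/K$. In every
case the ratio is at most $10n/\log K$.

(ii) Here 3-SAT is solvable in time $2^{O(\log^\beta m)}$ for some integer $\beta\ge2$. Define $K$ by
$\log K=\lceil(\log n)^{1/\beta}\rceil$. Each query takes time $2^{O(\log n)}$, and the ratio is at most
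$10n/(\log n)^{1/\beta}$.

(iii) Let $A=\lceil10/c\rceil$ and $K=\lceil\log n\rceil^A$. Here 3-SAT is solvable in time $2^{O(m^{1/(A\beta_0)})}$, so
each query again takes time $2^{O(\log n)}$. The ratio is at most $10n/(A\log\log n)\le c\,n/\log\log n$.
\end{proof}

\mypart{Discussion}
\section{Related work and connections}\label{sec:related}

\begin{itemize}
\item \emph{Hardness for merges.} The optimisation problem behind BPE was formulated by Zouhar et al.\ \cite{zouhar}.
  Over unbounded alphabets it is NP-complete \cite{whittington} and APX-hard \cite{kv}, and it stays APX-hard over two
  letters \cite{bounded}. The strongest earlier bounds that we know of on binary inputs are the factor $c\,n/\log n$ of
  \cite{bxb} and the exclusion of $o(n/\log n)$ in \cite[Theorem~3]{notapx}. Theorem~\ref{thm:main}(i) strengthens both
  under the same hypothesis. Parts (ii) and (iii) raise the order of the bound under stronger hypotheses.
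\item \emph{What we take from Baliga, Xie and Byju.} They proposed to repeat a hard word of polylogarithmic length, and
  they identified a per-copy lower bound as the missing step \cite[Section~6]{bxb}. Proposition~\ref{prop:copy} supplies
  that step, for a different gadget. The division of the yes case into two stages is theirs, and
  Lemma~\ref{lem:stageA} is a simplified form of their first stage. The analysis of BPE is from their paper
  \cite{greedtok}. Related counting arguments for Re-Pair appear in \cite{navarro,ganczorz}.
\item \emph{What we take from Nowicki.} The code with a doubled identifier, its anchors and the synchronisation argument
  are due to Nowicki \cite{nowicki}; we follow their presentation in \cite{bxb}. That construction makes the code
  affordable with affine copies, which enlarge the instance polynomially. We use a colouring instead, so the gadget
  stays linear in the size of the graph. This is what lets Theorem~\ref{thm:budget} reach $k=(\log n)^{1+\varepsilon}$.
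\item \emph{The gadget and the colouring.} Kastreva et al.\ \cite{notapx} also use words of length three and a
  linear-size gadget, in a reduction from maximum cut. Lemma~\ref{lem:hit} is Poljak's observation \cite{poljak} that
  subdividing an edge twice raises the cover number by one. The colouring bound is from \cite{lm}. A recoding into
  $O(\sqrt k)$ letters is used for bad instances of a greedy algorithm in \cite{greedtok}, and Chen \cite{chen} gives
  reductions with an adjustable alphabet size for the smallest grammar problem.
\item \emph{Preprints.} No proof here depends on a recent preprint, since we prove what we borrow from them. Beyond
  textbook complexity theory, the results used without proof are Fact~\ref{fact:vc}, the sparsification lemma, and the
  two grammar algorithms quoted before Lemma~\ref{lem:sat}.
\end{itemize}

\paragraph{Connections: the barrier for Karp reductions.} For partial merges, Baliga et al.\ show that a Karp reduction
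cannot give a gap $\omega(n/\log n)$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ \cite[Section~6]{bxb}.
Theorem~\ref{thm:main}(i) goes right up to this barrier. It gives a Karp reduction for each gap $A\,n/\log n$, with a
running time whose exponent grows with $A$. Parts (ii) and (iii) avoid the barrier because their reductions take
superpolynomial time.

\paragraph{Connections: direct tokenisation.} In direct tokenisation the vocabulary may be any $k$ strings. On binary
datasets that problem is NP-hard to approximate within $n^{1-\varepsilon}$ \cite{ion,bastan,notapx}, but Ion, Mateiu,
Miclaus and Popa give a polynomial-time algorithm with ratio $O(n/\log n)$ \cite{ion}. By Theorem~\ref{thm:main}(i), no
such algorithm exists for merges unless $\cP=\NP$. So if $\cP\ne\NP$, merge-based tokenisation is strictly harder to
approximate than direct tokenisation, measured as a function of the input length.

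\section{Scope, limitations and open problems}\label{sec:limits}

\paragraph{How close is this to practice?} Our bounds reach budgets far below the input length, optima far above one,
and tables of short distinct words. The instances are still artificial, and those of Theorem~\ref{thm:main} are periodic
up to a short tail. The optimality of BPE in Corollary~\ref{cor:threshold} concerns the order of the worst-case ratio and
says nothing about a particular corpus. Our constants come from the PCP theorem and are very small.

\paragraph{What is not covered.} We prove nothing new about one-letter alphabets, direct tokenisation, or the number of
tokens saved. Theorem~\ref{thm:converse} is stated for one string only.

\subsection{Open problems}

\paragraph{The leading constant.} Under ETH, what is the infimum of the constants $c$ for which the ratio
$c\,n/\log\log n$ is achievable on binary strings? We show that it is at least $c_0/4$, and the analysis of
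\cite{greedtok} shows that it is at most $2$.

\paragraph{Logarithmic budgets.} Lemma~\ref{lem:tiny} and Theorem~\ref{thm:budget} leave a window around $k=\log n$. Can
the problem be solved exactly in time $2^{O(k)}n^{O(1)}$?

\paragraph{Extra merges.} Theorem~\ref{thm:budget} allows the algorithm $(1+c_0)k$ merges. Does a bound of the same order
hold against $Ak$ merges, for every constant $A$?

\section*{Use of AI tools}
This paper was written by Claude, an AI system made by Anthropic. No proof relies on computation, and no computer checks
were run.

\appendix
\section{Proofs for large optima and short strings}\label{app:regimes}

In both proofs $\psi$ has $m$ clauses, $m$ is large, $\sigma=2$ and $k=m^2$. We take $\gamma$, $H$, $d$ and $L$ from the
proof of Theorem~\ref{thm:gap}. So \eqref{eq:price} holds, $k\le|w_H|\le2k$, and $L\le11\log k$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
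Let $\max(m^3,m^{2/\nu})\le n\le2^m$, so that $k\le n^\nu$. Let $y$ be a string of $2k+1$ new, pairwise different
letters, and put $M'=\lceil n^\nu/k\rceil$. Then $|y^{M'}|\le6n^\nu$, and $6Ln^\nu\le n/2$ for large $m$. Let
\[
M=\Bigl\lfloor\frac n{2L|w_H|}\Bigr\rfloor\ \ge\ \frac n{88\,k\log k},\qquad z=w_H^M\,y^{M'} .
\]
The string $z$ is $4D$-sparse and has $O(k)$ different letters, so again $q=O(\sqrt k)$. Let $s=h(z)\str1^r$, with
$r\ge0$ chosen so that $|s|=n$. By Lemma~\ref{lem:sync}, $s$ displays $z$.

\emph{The optimum is always large.} The $2k$ seams inside a copy of $y$ have different pairs, and hence different labels
by Lemma~\ref{lem:label}(b). At least $k$ of them therefore have joining nodes. Summing over the copies with
Lemma~\ref{lem:label}(a) gives $\LENp(s,k)>kM'\ge n^\nu$.

\emph{Yes case.} The merges of Lemma~\ref{lem:sched} involve no letter of $y$, so they turn $z$ into one token followed
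by $y^{M'}$. The budget calculation of Theorem~\ref{thm:gap} is unchanged, so $\LENf(s,k)\le1+6n^\nu\le7n^\nu$.

\emph{No case.} Proposition~\ref{prop:copy} gives $\LENp(s,k)>2\gamma kM\ge c_0n/(2\log k)$.

So a ratio of at most $(c_0/14)\,n^{1-\nu}/\log k$ separates the two cases. Now choose $n$ as in the proof of
Theorem~\ref{thm:main}, with $c_0/14$ in place of $c_0$ and the additional requirement $B\ge2/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Put $c_1=3\gamma/88$. If $B<44$, then $c_1B<1$ and there is nothing to prove. Otherwise let $b=\lfloor B/44\rfloor\ge B/88$.
Construct $h$ for $z=w_H$. Cut $w_H$ after every $b$-th separator into pieces $z_1,\dots,z_\lambda$. Since
$N=|w_H|/4\le k/2$, we have $\lambda=\lceil N/b\rceil\le k/b$ for large $m$. The dataset is
$h(z_1),\dots,h(z_\lambda)$.

Its total length is $n=L|w_H|$, so $k\le n\le k^2$. Each string has length at most $4bL\le B\log n$. The pieces end in
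different pairs of letters, so by Lemma~\ref{lem:colour} the strings end in different pairs of codewords. In particular
they are distinct.

\emph{Yes case.} On $w_H$, perform steps 1 and 2 of Lemma~\ref{lem:sched}, and perform step 3 separately within each
piece. The $2N$ tokens left by step 2 are all different, so every later merge acts exactly once. This takes at most
$R(H)$ merges and leaves one token per piece. By Lemmas~\ref{lem:stageA} and~\ref{lem:stageB}, at most
$R(H)+qL\le k$ full merges turn $h(w_H)$ into $\lambda$ tokens that spell $h(z_1),\dots,h(z_\lambda)$. By
Lemma~\ref{lem:local}, the same merges turn each string of the dataset into one token. So the optimum is
$\lambda\le k/b$.

\emph{No case.} A solution for the dataset is also a sequence of partial merges on the concatenation $h(w_H)$. By
Lemma~\ref{lem:sync}, Proposition~\ref{prop:copy} and \eqref{eq:price}, it leaves more than $3\gamma k$ tokens.

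An algorithm with ratio $c_1B\le3\gamma b$ would therefore decide $\psi$ in polynomial time.
\end{proof}

\section{Proof of the bound for BPE}\label{app:bpe}

The argument is that of \cite{greedtok}.

\begin{proof}[Proof of Lemma~\ref{lem:bpe}]
Suppose that BPE leaves $\ell>\lambda$ tokens. Then it has made all $k$ merges, and there are $\ell-\lambda$ boundaries
between adjacent tokens.

\emph{No pair is frequent.} Let a pair $xy$ occur at $f$ of these boundaries, and consider the moment before any one of
the merges. Undoing that merge and the later ones expands all copies of $x$ alike, and all copies of $y$ alike. So at that
moment the same $f$ boundaries also carried a common pair. A full merge replaces at least half of the occurrences of its
pair. Hence, under either selection rule, the merge chosen by BPE saved at least $f/2$ tokens. This holds for each of
the $k$ merges, so $f\le2n/k$.

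\emph{Counting boundaries.} Let $j=\lfloor\frac12\log_\sigma k\rfloor$. Call a boundary \emph{long} if its two tokens
together spell more than $j$ letters. Each token touches at most two boundaries, so at most $2n/(j+1)\le4n/\log_\sigma k$
boundaries are long. By Lemma~\ref{lem:local}, the string spelled by two adjacent tokens determines both tokens. So the
other boundaries carry fewer than $2\sigma^j\le2\sqrt k$ different pairs, and there are at most $4n/\sqrt k$ such
boundaries. Finally $\log_\sigma k\le\log k\le\frac54\sqrt k$, which gives $\ell-\lambda\le9n/\log_\sigma k$.
\end{proof}

\end{document}
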